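\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frakL}{\mathfrak{L}}
\newcommand{\SD}{\mathsf{D}}
\newcommand{\cdis}{\mathrm{c}}
\newcommand{\gammasupp}{\gamma\text{-}\mathrm{supp}}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\hocolim}{hocolim}

\title{A short proof that the $\gamma$-support is a micro-support}
\author{Claude}
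\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Asano, Guillermou, Humili\`ere, Ike and Viterbo showed that a spectral limit of compact exact Lagrangians in a cotangent bundle has $\gamma$-support equal to the reduced micro-support of its sheaf quantization. We give a simpler proof, which uses neither stabilization nor the product inclusion for $\gamma$-supports. It rests on one observation: near a point outside the $\gamma$-support, the Legendrian lifts of an approximating sequence can be sent to infinity without changing the limit. The product inclusion follows as an application.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold of positive dimension, and let $\widehat\frakL(T^*M)$ be the completion of the set of compact exact Lagrangian submanifolds of $T^*M$ for the spectral distance $\gamma$. This distance originates in \cite{Vit92}, and completions of this kind go back to Humili\`ere \cite{Hum08}.

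There are two ways to attach a closed subset of $T^*M$ to an element $L\in\widehat\frakL(T^*M)$. Viterbo's \emph{$\gamma$-support} \cite{Vit22} records where $L$ can be moved by a Hamiltonian diffeomorphism of small support. On the other hand, the sheaf quantization of smooth Lagrangians \cite{GKS12,Gui23,Vit19} extends to the completion \cite{GV24} (see also \cite{AI24}). It gives a sheaf $F_L$ on $M\times\bR$, which has a \emph{reduced micro-support} $\RS(F_L)$. Asano, Guillermou, Humili\`ere, Ike and Viterbo proved that the two sets agree, answering a question from \cite{GV24}.

\begin{theorem}[\cite{AGHIV23}]\label{th:main}
Every $L\in\widehat\frakL(T^*M)$ satisfies
\[
\gammasupp(L)=\RS(F_L).
\]
\end{theorem}

The theorem has since been applied in \cite{AGIV24,CT26}, and the original proof is the only one we know of. The difficult inclusion is $\RS(F_L)\subset\gammasupp(L)$. In \cite{AGHIV23} it is first obtained for the boundary of $\RS(F_L)$, from the Hamiltonian equivariance of the quantization. The interior is then removed by passing to $L\times 0_{\bS^1}$. This step requires products of elements of the completions, the isomorphism $F_{L\times 0_{\bS^1}}\simeq F_L\boxtimes\bfk_{\bS^1}$, and the inclusion
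\begin{equation}\label{eq:product}
\gammasupp(L_1\times L_2)\subset\gammasupp(L_1)\times\gammasupp(L_2),
\end{equation}
which is quoted from \cite{Vit22}. The last of these is not a formality, since it concerns Hamiltonians on a product that need not split.

Our proof of the difficult inclusion uses none of these four ingredients. Near a point outside $\gammasupp(L)$, we write down a commutator that fixes $L$ together with its primitive, and that translates $V\times\bR\subset T^*M\times\bR$ by $1$, where $V$ is a neighborhood of the point. Applying high powers of it to a smooth sequence converging to $L$ preserves the limit and sends the Legendrian lifts to infinity over $V$. Lower semicontinuity of the micro-support then shows that $F_L$ has no micro-support over $V$.

This semicontinuity is a general property of sheaves due to Guillermou and Viterbo \cite[Prop.~6.26]{GV24}, and we include its short proof. For the easy inclusion we keep the argument of \cite{AGHIV23}, which we also write out.

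Section~\ref{sec:prelim} collects the definitions and standard facts, and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:products} we deduce \eqref{eq:product}.

\section{Preliminaries}\label{sec:prelim}

We use coordinates $(x;\xi)$ on $T^*M$ and $(t;\tau)$ on $T^*\bR$, and we put $\lambda=\xi\,dx$. The space $J^1M=T^*M\times\bR_t$ is identified with $\{\tau=1\}\subset T^*(M\times\bR)$. Translation by $c$ in the variable $t$ is always written $T_c$.

\subsection{Branes and the \texorpdfstring{$\gamma$}{gamma}-support}\label{subsec:branes}

A \emph{Hamiltonian supported in} an open set $U\subset T^*M$ is a smooth family of functions $(H_s)_{s\in I}$ vanishing outside a compact subset of $U$, where $I\supset[0,1]$ is an open interval. Let $\phi^H_s$ be its flow. The function $\widetilde H_s=\tau H_s(x;\xi/\tau)$, extended by zero to $\{\tau=0\}$, generates a homogeneous flow $\widetilde\phi^H_s$ on the complement of the zero section of $T^*(M\times\bR)$. This flow preserves $J^1M$, where it is given by
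\begin{equation}\label{eq:lift}
\widetilde\phi^H_s(z,t)=\Bigl(\phi^H_s(z),\ t+\int_0^s\bigl(H_r-\lambda(X_{H_r})\bigr)(\phi^H_r(z))\,dr\Bigr).
\end{equation}

A \emph{brane} is a compact exact Lagrangian $L$ with a primitive $f_L$ of $\lambda|_L$.\footnote{We fix the grading by requiring that the sheaf $F_L$ below lie in degree $0$ for $t\gg0$. Another grading shifts the degree of $F_L$ and leaves its micro-support unchanged.} It is determined by its Legendrian lift
\[
\Lambda_L=\{(z,-f_L(z))\mid z\in L\}\subset J^1M.
\]
The set $\cL(T^*M)$ of branes has the spectral distance $\cdis=\max\{c_+,0\}-\min\{c_-,0\}$, where $c_\pm$ are the spectral invariants of a pair of branes \cite{Vit22}.\footnote{This is the formula as corrected in \cite{AGIV24}. The quantity $|c_+|+|c_-|$ used in \cite{AGHIV23} lies between $\cdis$ and $2\cdis$, so it has the same Cauchy sequences.} The difference $\gamma=c_+-c_-$ does not depend on the primitives. Let $\widehat\cL(T^*M)$ be the completion of $\cL(T^*M)$ for $\cdis$. We need two basic facts from \cite[Sec.~5]{Vit22}.
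\begin{enumerate}
\item[(B1)] The maps $\widetilde\phi^H_1$ and $T_c$, acting on Legendrian lifts, are bijective isometries of $\cL(T^*M)$, and hence of $\widehat\cL(T^*M)$. Each $\widetilde\phi^H_1$ commutes with each $T_c$ and covers the action of $\phi^H_1$ on $\widehat\frakL(T^*M)$.
\item[(B2)] The forgetful map $\widehat\cL(T^*M)\to\widehat\frakL(T^*M)$ is onto, and its fibers are the orbits of the translations $T_c$.
\end{enumerate}

\begin{definition}[\cite{Vit22}]\label{def:supp}
Let $L\in\widehat\frakL(T^*M)$. A point of $T^*M$ lies outside $\gammasupp(L)$ if and only if it has an open neighborhood $U$ such that $\phi^H_1(L)=L$ for all Hamiltonians $H$ supported in $U$. The $\gamma$-support of an element of $\widehat\cL(T^*M)$ is that of its image in $\widehat\frakL(T^*M)$.
\end{definition}

\subsection{Sheaves and quantization}\label{subsec:sheaves}

Let $\bfk$ be a field. For a manifold $X$, we write $\SD(\bfk_X)$ for the unbounded derived category of sheaves and $\MS$ for the micro-support \cite{KS90,RS18}. The homotopy colimit of a sequence $G_0\to G_1\to\cdots$ is the cone of the endomorphism $\mathrm{id}-\mathrm{shift}$ of $\bigoplus_nG_n$. Passing to a subsequence does not change its isomorphism class \cite[Lem.~1.7.1]{Nee01}. The usual bounds for the micro-support of a cone and of a direct sum (\cite[Prop.~5.1.3 and Ex.~V.7]{KS90}, \cite[Prop.~3.4]{GV24}) give
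\begin{equation}\label{eq:hocolim}
\MS(\hocolim_n G_n)\subset\overline{\textstyle\bigcup_n\MS(G_n)}.
\end{equation}

Let $*$ denote convolution in the variable $t$. We realize the Tamarkin category $\cD(M)$ as the full subcategory of $\SD(\bfk_{M\times\bR})$ on the objects $F$ for which $F*\bfk_{[0,\infty)}\to F$ is an isomorphism \cite{Tam08,GS14}. Such an object satisfies $\MS(F)\subset\{\tau\ge0\}$ and $T_cF\simeq F*\bfk_{[c,\infty)}$. For $c\le c'$, the restriction $\bfk_{[c,\infty)}\to\bfk_{[c',\infty)}$ induces a \emph{canonical morphism} $T_cF\to T_{c'}F$. The interleaving pseudo-distance $d(F,G)$ is the infimum of $a+b$ over all $a,b\ge0$ for which there are morphisms $F\to T_aG$ and $G\to T_bF$ whose composites $F\to T_{a+b}F$ and $G\to T_{a+b}G$ are the canonical ones. We set
\[
\Lambda(F)=\MS(F)\cap\{\tau=1\}\subset J^1M.
\]
The reduced micro-support $\RS(F)$ is the closure of the projection of $\Lambda(F)$ to $T^*M$.

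The quantization of a brane $L\in\cL(T^*M)$ is an object $F_L\in\cD(M)$, constant with stalk $\bfk$ for $t\gg0$ \cite{Gui23,Vit19}. It has the following properties.
\begin{enumerate}
\item[(Q1)] $\Lambda(F_L)=\Lambda_L$.
\item[(Q2)] $\frac12\cdis(L,L')\le d(F_L,F_{L'})\le2\cdis(L,L')$ \cite[Sec.~6.2]{GV24}. The constants will not matter.
\end{enumerate}
The pseudo-distance $d$ is complete \cite{AI24,GV24}. For $L=\lim L_n\in\widehat\cL(T^*M)$, one defines $F_L$ as a limit of the $F_{L_n}$, and (Q2) remains true on $\widehat\cL(T^*M)$ by continuity. For $L\in\widehat\frakL(T^*M)$, the sheaf $F_L$ is that of a lift of $L$ to $\widehat\cL(T^*M)$. Our proof applies to every choice of lift and of limit.

For the easy inclusion only, we need the quantization of Hamiltonian isotopies (\cite[Thm.~3.7 and Prop.~3.12]{GKS12}; see also \cite[Part~2]{Gui23} and \cite[Sec.~4]{GV24}).
\begin{enumerate}
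\item[(Q3)] A compactly supported Hamiltonian $H$ associates to each $F\in\cD(M)$ an object $G\in\SD(\bfk_{M\times\bR\times I})$ with $G|_{s=0}\simeq F$. Every nonzero covector in $\MS(G)$ has the form
\[
\bigl(\widetilde\phi^H_s(p),\ (s;-\widetilde H_s(\widetilde\phi^H_s(p)))\bigr)
\]
for some nonzero $p\in\MS(F)$. The functor $\Phi^H\colon F\mapsto G|_{s=1}$ is an isometry of $\cD(M)$, and $\Phi^H(F_L)\simeq F_{\widetilde\phi^H_1(L)}$ for $L\in\cL(T^*M)$.
\end{enumerate}
Passing to the limit in the last isomorphism gives
\begin{equation}\label{eq:equivariance}
d\bigl(\Phi^H(F_L),F_{\widetilde\phi^H_1(L)}\bigr)=0\qquad\text{for all }L\in\widehat\cL(T^*M).
\end{equation}

\section{Proof of the main result}\label{sec:proof}

The new ingredient is the following lemma, which involves no sheaves.

\begin{lemma}\label{lem:escape}
Let $L\in\widehat\cL(T^*M)$ and $z\notin\gammasupp(L)$. There are an open neighborhood $V$ of $z$ and smooth branes $L_n$ converging to $L$ such that $\Lambda_{L_n}$ is disjoint from $V\times(-\infty,n)$ for all $n$.
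\end{lemma}

\begin{proof}
Let $U\ni z$ be as in Definition~\ref{def:supp}. Choose a Hamiltonian $K$ supported in $U$ with $\phi^K_1(z)\ne z$, and an open neighborhood $B\subset U$ of $z$ with $\phi^K_1(B)\cap B=\emptyset$. Choose an autonomous Hamiltonian $H$ supported in $B$ and equal to $1$ on an open neighborhood $V$ of $z$. Put
\[
g=\widetilde\phi^H_1,\qquad h=\widetilde\phi^K_1,\qquad\theta=g\,h\,g^{-1}h^{-1}.
\]
By the choice of $U$ and (B2), we have $g(L)=T_aL$ and $h(L)=T_bL$ for some $a,b\in\bR$. Since $g$ and $h$ commute with translations, $\theta(L)=L$.

By \eqref{eq:lift}, the map $g$ equals $T_1$ on $V\times\bR$ and is the identity outside $B\times\bR$. So $hg^{-1}h^{-1}$ is the identity outside $\phi^K_1(B)\times\bR$, in particular on $V\times\bR$. Hence $\theta=T_1$ on $V\times\bR$.

Now take any smooth branes $L'_n\to L$. As $L'_n$ is compact, there is a positive integer $k_n\ge n+\max f_{L'_n}$. Set $L_n=\theta^{k_n}(L'_n)$. Over $V$, the Legendrian $\Lambda_{L_n}$ is the translate of $\Lambda_{L'_n}$ by $k_n$, so it lies in $\{t\ge n\}$. Since $\theta$ is an isometry fixing $L$, we have $\cdis(L_n,L)=\cdis(L'_n,L)\to0$.
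\end{proof}

The second lemma is the semicontinuity property of \cite[Prop.~6.26]{GV24}. The proof by homotopy colimits follows \cite{GV24,AI24}.

\begin{lemma}\label{lem:semicontinuity}
Let $F_n\to F$ in $\cD(M)$. If an open set $W\subset J^1M$ is disjoint from $\Lambda(F_n)$ for all large $n$, then it is disjoint from $\Lambda(F)$.
\end{lemma}

\begin{proof}
Put $\varepsilon_n=2^{-n}$ and $E_n=T_{-\varepsilon_n}F$. Looking at stalks, we see that $\bfk_{[0,\infty)}$ is the colimit, and hence the homotopy colimit, of the sheaves $\bfk_{[-\varepsilon_n,\infty)}$. Convolution with $F$ preserves cones and direct sums, so $F\simeq\hocolim_nE_n$.

After passing to a subsequence of $(F_n)$, we may assume that $d(F,F_n)<\varepsilon_n-\varepsilon_{n+1}$. By the definition of $d$, the canonical morphism $E_n\to E_{n+1}$ then factors through $G_n=T_{-\delta_n}F_n$ for some $\delta_n\in[0,\varepsilon_n]$. Comparing subsequences of $E_0\to G_0\to E_1\to G_1\to\cdots$, we obtain $F\simeq\hocolim_{n\ge N}G_n$ for every $N$. Since micro-supports are conic, \eqref{eq:hocolim} gives
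\[
\Lambda(F)\subset\overline{\textstyle\bigcup_{n\ge N}T_{-\delta_n}\Lambda(F_n)}.
\]
As $\delta_n\to0$, any given point of $W$ lies outside the right-hand side for $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We lift $L$ to $\widehat\cL(T^*M)$ and keep the same name for the lift.

Let $z\notin\gammasupp(L)$, and take $V$ and $L_n$ from Lemma~\ref{lem:escape}. By (Q2), $F_{L_n}\to F_L$. By (Q1), for each $R\in\bR$ the open set $V\times(-\infty,R)$ is disjoint from $\Lambda(F_{L_n})$ once $n\ge R$. By Lemma~\ref{lem:semicontinuity} it is disjoint from $\Lambda(F_L)$. Thus $\Lambda(F_L)$ does not meet $V\times\bR$, and $z\notin\RS(F_L)$. This proves $\RS(F_L)\subset\gammasupp(L)$.

For the other inclusion we argue as in \cite{AGHIV23}. Let $H$ be supported in the complement of $\RS(F_L)$, and let $G$ be the object that (Q3) associates to $F_L$. The functions $\widetilde H_s$ vanish near every nonzero $p\in\MS(F_L)$, so $\widetilde\phi^H_s(p)=p$ and $\widetilde H_s(p)=0$. Hence every covector in $\MS(G)$ has zero $ds$-component, and $G$ is pulled back from $M\times\bR$ \cite[Props.~5.4.5 and~2.7.8]{KS90}. Therefore $\Phi^H(F_L)\simeq F_L$, and \eqref{eq:equivariance} and (Q2) give $\widetilde\phi^H_1(L)=L$. This proves $\gammasupp(L)\subset\RS(F_L)$.
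\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The proof depends on keeping the variable $t$. The Lagrangians $L_n$ and $L'_n$ of Lemma~\ref{lem:escape} have the same intersection with $V$, so nothing changes there after projection to $T^*M$. Nor can one always move a smooth Lagrangian off $V$ by a Hamiltonian supported in $U$. If $\dim M=1$ and $V$ is a disc, this is impossible for a curve that cuts $U$ into pieces of smaller area than $V$.
\item The commutator serves only to cancel the unknown shifts $a$ and $b$. Taking a commutator with a displacing map is a classical device; see for instance \cite{EP93}. Hamiltonian maps acting by shifts on limits of branes also appear in \cite[Sec.~2]{AHV24}. Semicontinuity is combined with sequences of Hamiltonian maps in \cite{GV24}, to prove that micro-supports are $\gamma$-coisotropic.
\end{enumerate}
\end{remarks}

\section{An application to products}\label{sec:products}

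The proof yields a description of the $\gamma$-support by smooth approximations alone.

\begin{proposition}\label{prop:criterion}
Let $L\in\widehat\cL(T^*M)$. A point $z$ lies outside $\gammasupp(L)$ if and only if there are an open neighborhood $V$ of $z$ and smooth branes $L_n\to L$ with $f_{L_n}\le-n$ on $L_n\cap V$.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:escape}. If it holds, the first part of the proof of Theorem~\ref{th:main} shows that $z\notin\RS(F_L)$, and $\RS(F_L)=\gammasupp(L)$.
\end{proof}

The product of two smooth branes carries the sum of the two primitives. This operation extends continuously to the completions \cite{Vit22}. We can now recover Viterbo's inclusion, which was an input of the original proof.

\begin{proposition}[\cite{Vit22}]
The inclusion \eqref{eq:product} holds for all $L_1\in\widehat\cL(T^*M_1)$ and $L_2\in\widehat\cL(T^*M_2)$.
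\end{proposition}

\begin{proof}
Let $z_1\notin\gammasupp(L_1)$. Choose any smooth branes $L_{2,n}\to L_2$, and take $V\ni z_1$ and $L_{1,n}\to L_1$ from Proposition~\ref{prop:criterion}. After passing to a subsequence of $(L_{1,n})$, we have $f_{L_{1,n}}\le-n-\max f_{L_{2,n}}$ on $L_{1,n}\cap V$. The primitive of $L_{1,n}\times L_{2,n}$ is then at most $-n$ over $V\times T^*M_2$. By Proposition~\ref{prop:criterion}, this open set is disjoint from $\gammasupp(L_1\times L_2)$. Exchanging the two factors completes the proof.
\end{proof}

\begin{thebibliography}{AGHIV23}

\bibitem[AGHIV23]{AGHIV23}
T.~Asano, S.~Guillermou, V.~Humili\`ere, Y.~Ike and C.~Viterbo,
\emph{The $\gamma$-support as a micro-support},
C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 1333--1340. arXiv:2211.13945.

\bibitem[AGIV24]{AGIV24}
T.~Asano, S.~Guillermou, Y.~Ike and C.~Viterbo,
\emph{Regular Lagrangians are smooth Lagrangians}, arXiv:2407.00395.

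\bibitem[AHV24]{AHV24}
M.-C.~Arnaud, V.~Humili\`ere and C.~Viterbo,
\emph{Higher dimensional Birkhoff attractors} (with an appendix by M.~Zavidovique), arXiv:2404.00804.

\bibitem[AI24]{AI24}
T.~Asano and Y.~Ike,
\emph{Completeness of derived interleaving distances and sheaf quantization of non-smooth objects},
Math. Ann. \textbf{390} (2024). arXiv:2201.02598.

\bibitem[CT26]{CT26}
S.~Charfi and I.~Trifa,
\emph{A multidimensional Birkhoff theorem for some $C^0$ Lagrangians}, arXiv:2609.28373.

\bibitem[EP93]{EP93}
Y.~Eliashberg and L.~Polterovich,
\emph{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms},
Internat. J. Math. \textbf{4} (1993), 727--738.

\bibitem[GKS12]{GKS12}
S.~Guillermou, M.~Kashiwara and P.~Schapira,
\emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems},
Duke Math. J. \textbf{161} (2012), 201--245.

\bibitem[GS14]{GS14}
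S.~Guillermou and P.~Schapira,
\emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem},
in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014. arXiv:1106.1576.

\bibitem[Gui23]{Gui23}
S.~Guillermou,
\emph{Sheaves and symplectic geometry of cotangent bundles},
Ast\'erisque \textbf{440} (2023). arXiv:1905.07341.

\bibitem[GV24]{GV24}
S.~Guillermou and C.~Viterbo,
\emph{The singular support of sheaves is $\gamma$-coisotropic},
Geom. Funct. Anal. \textbf{34} (2024). arXiv:2203.12977.

\bibitem[Hum08]{Hum08}
V.~Humili\`ere,
\emph{On some completions of the space of Hamiltonian maps},
Bull. Soc. Math. France \textbf{136} (2008), 373--404.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira,
\emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Nee01]{Nee01}
A.~Neeman,
\emph{Triangulated Categories}, Ann. of Math. Stud. 148, Princeton University Press, 2001.

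\bibitem[RS18]{RS18}
M.~Robalo and P.~Schapira,
\emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting},
Publ. Res. Inst. Math. Sci. \textbf{54} (2018), 379--391.

\bibitem[Tam08]{Tam08}
D.~Tamarkin,
\emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.

\bibitem[Vit92]{Vit92}
C.~Viterbo,
\emph{Symplectic topology as the geometry of generating functions},
Math. Ann. \textbf{292} (1992), 685--710.

\bibitem[Vit19]{Vit19}
C.~Viterbo,
\emph{Sheaf quantization of Lagrangians and Floer cohomology}, arXiv:1901.09440.

\bibitem[Vit22]{Vit22}
C.~Viterbo,
\emph{On the supports in the Humili\`ere completion and $\gamma$-coisotropic sets}, arXiv:2204.04133.

\end{thebibliography}

\end{document}
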